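\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Global uniqueness of the heteroclinic for orthogonal domain walls in
convection, in the optimal range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal domain walls in B\'enard-Rayleigh convection correspond, at leading
order, to heteroclinics from $(A,B)=(1,0)$ to $(0,1)$ of
\[
A^{(4)}=A(1-A^2-gB^2),\qquad B''=\varepsilon^2B(-1+gA^2+B^2).
\]
Iooss obtained a transverse heteroclinic near the singular limit orbit, for
small $\varepsilon$ and $10/9\le g\le2$, up to finitely many values of $g$.
We prove that, whenever $g>1$ and $\varepsilon^4g^3/(g-1)$ is below an absolute
constant, there is exactly one heteroclinic with $B\ge0$ in the whole phase
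space. No minimality, monotonicity or closeness to the singular orbit is
assumed. This orbit is transverse, analytic in $(\varepsilon,g)$, and satisfies
$B'>0$. The range is optimal up to the constant: when $\varepsilon^4g^3/(g-1)$
is large, either no heteroclinic has $B$ monotone, or infinitely many have
$B>0$. The condition $B\ge0$ can be removed for $g>7$, and cannot be removed
for $g$ close to $1$.
\end{abstract}

\section{Introduction and Results}

Let $\varepsilon>0$, $g>1$ and $\delta=\sqrt{g-1}$. We consider real solutions of
\begin{equation}\label{sys}
A^{(4)}=A(1-A^2-gB^2),\qquad B''=\varepsilon^2B(-1+gA^2+B^2),
\end{equation}
viewed as a flow in $\R^6$. A \emph{wall} is a heteroclinic orbit from
$M_-:(A,B)=(1,0)$ to $M_+:(A,B)=(0,1)$; translates are identified. A wall is
\emph{positive} if $B\ge0$, and then $B>0$ by Cauchy uniqueness. Our purpose
is to count walls.

\subsection{Origin of the system and earlier work}

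The unknowns are the amplitudes of two perpendicular families of rolls near the
onset of convection. The system goes back to Manneville and Pomeau \cite{MP}.
Buffoni, Haragus and Iooss derived it rigorously and proved the following
\cite[Theorem 1 and Section 3]{BHI}: \emph{for all $\varepsilon>0$ and $g>1$
there is a positive wall which minimizes
\[
J=\int_\R\Big(\frac{A''^2}2+\frac{B'^2}{2\varepsilon^2}+P\Big)dx,\qquad
P=\frac{(A^2+B^2-1)^2}4+\frac{\delta^2A^2B^2}2,
\]
among pairs in $H^2_{loc}\times H^1_{loc}$ with the same limits at
$\pm\infty$.} We take existence from this result.

The closest work is that of Iooss \cite[Theorem 1]{Io}. For $1/3\le\delta\le1$,
outside a possible finite set, and for small $\varepsilon$, it gives a
transverse wall, analytic in the parameters, with $B'>0$. This wall is the
starting point of the persistence theorem of \cite{Io2}. It is found, and shown
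to be unique, by matching pieces of invariant manifolds built near the singular
orbit $A^2=(1-gB^2)_+$. Orbits leaving that neighborhood are not controlled.

When both equations are of second order, positive heteroclinics are unique by
the maximum principle (Farina, Sciunzi and Soave \cite{FSS}), and the corner
layer is governed by the Painlev\'e II equation \cite{MK}. For \eqref{sys} no
such principle is available. Moreover fourth order equations such as the fast
equation $A^{(4)}=A-A^3$ have infinitely many multi-kink solutions \cite{KV},
which a wall might follow.

\subsection{Sketch of the method and results}

We define
\begin{equation}\label{lam}
\lambda=\Big(\frac{4\varepsilon^4g^3}{g-1}\Big)^{1/5},\qquad m=\frac{g-1}g\,\lambda .
\end{equation}
We start from an arbitrary wall and show that, for small $\lambda$, it crosses
the level $gB^2=1$ only once. Before the crossing, each kink of $A$ would slow
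$B$ down, and a Lyapunov function shows that this loss cannot be recovered
while $B>0$. Hence all positive walls follow the singular orbit. Near the
crossing they are described by the equation
\begin{equation}\label{inner}
u^{(4)}+zu+u^3=0,
\end{equation}
which appears in \cite{MP,Io} and, according to \cite{Io}, is studied
variationally in \cite{Bu}. We prove that it has a single solution $u_*$ with
the required behavior at infinity, a fourth order analogue of the
Hastings-McLeod solution \cite{HM}, and that $u_*$ is nondegenerate.

\begin{theorem}\label{main}
There is an absolute constant $\lambda_0>0$ such that, for all $\varepsilon>0$
and $g>1$ with $\lambda<\lambda_0$, system \eqref{sys} has exactly one positive
wall. Along it, the unstable manifold of $M_-$ and the stable manifold of $M_+$
intersect transversally in their common level set of the first integral. The
wall depends analytically on $(\varepsilon,g)$ and satisfies $B'>0$ on $\R$. It
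tends to $M_-$ as $O(e^{\varepsilon\delta x})$ and to $M_+$ as
$O(e^{-\sqrt2\varepsilon x})$, with $A^{(j)}=O(e^{-\sqrt{\delta/2}\,x})$ at
$+\infty$ for $0\le j\le3$.
\end{theorem}

\begin{corollary}\label{cor}
Normalize this wall by $gB(0)^2=1$. With absolute constants $C,c>0$,
\begin{gather*}
|A-\sqrt{1-gB^2}|\le Cm^{1/2}gB^2,\quad |A^{(j)}|\le Cm^{3/4}gB^2
\qquad(x\le0,\ 1\le j\le3),\\
|A^{(j)}|\le Cm^{(2+j)/4}e^{-cm^{1/4}x}\qquad(x\ge0,\ 0\le j\le3).
\end{gather*}
Moreover $m^{-1/2}A(m^{-1/4}z)\to u_*(z)$ in $C^3_{loc}$ as $\lambda\to0$.
\end{corollary}

One would like Theorem \ref{main} to hold for all parameters, and without the
sign condition. Both extensions are false.

\begin{theorem}\label{range}
(i) If $\varepsilon^2>(2+\sqrt6)\delta$, then $B'$ changes sign on every wall.

(ii) There is an absolute $c_*>0$ such that, if
$4/\delta\le\varepsilon\le c_*\delta$, there are infinitely many positive walls.

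(iii) There is an absolute $\lambda_1$ such that (i) or (ii) applies whenever
$\lambda\ge\lambda_1$. Thus the conclusion of Theorem \ref{main} fails at every
such $(\varepsilon,g)$.
\end{theorem}

\begin{theorem}\label{sign}
(i) For each $g_0>7$ there is $\lambda(g_0)>0$ such that, for $g\ge g_0$ and
$\lambda<\lambda(g_0)$, the wall of Theorem \ref{main} is the only heteroclinic
from $M_-$ to $M_+$.

(ii) There is $g_1>1$ such that, for each $g\in(1,g_1)$, there are arbitrarily
small values of $\varepsilon$ for which a second wall exists, on which $B$
changes sign.
\end{theorem}

\begin{remark}
We do not compute $\lambda_0,\lambda_1,g_1$, and we do not decide whether the
sign condition is needed for $g_1\le g\le7$. Uniqueness of the minimizer of $J$
for $\lambda\ge\lambda_0$ is not addressed.
\end{remark}

Section \ref{s2} contains bounds valid for all walls. Sections \ref{s3} and
\ref{s4} treat the regions $gB^2>1$ and $gB^2<1$. Theorem \ref{main} is proved
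in Section \ref{s5}, and Theorems \ref{range} and \ref{sign} in Section
\ref{s6}. Equation \eqref{inner} is studied in the Appendix.

\section{General properties of the system}\label{s2}

Up to Section \ref{s5}, $C$ and $c$ denote positive absolute constants, and
$\lambda$ is smaller than an absolute constant. We write $t_\pm=\max(\pm t,0)$.

\subsection{First integral and linear study}

Walls lie in the zero level of the first integral
\[
H=A'A'''-\tfrac12A''^2-\tfrac1{2\varepsilon^2}B'^2+P .
\]
Put $\alpha=2^{-1/4}$, $\eta=\varepsilon\delta$ and $\mu=\sqrt{\delta/2}$. The
eigenvalues are $\alpha(\pm1\pm i)$, $\pm\eta$ at $\pm M_-$, and
$\mu(\pm1\pm i)$, $\pm\sqrt2\varepsilon$ at $M_+$. Since
\begin{equation}\label{eig}
4\eta^4=\lambda^5(1-1/g)^3,\qquad 4\varepsilon^4/\delta^2=\lambda^5/g^3,
\end{equation}
the real ones are the closest to the imaginary axis when $\lambda$ is small.

Positivity is an open condition: a wall uniformly close to a positive wall is
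positive. Indeed $B''/B>0$ near $M_-$, so a nonzero $B$ which decays at
$-\infty$ cannot vanish before the orbit leaves a neighborhood of $M_-$.

\subsection{Scaling}

We use the corner scaling of \cite{MP,Io}, keeping track of $g$. Set
\[
z=m^{1/4}x,\quad A=m^{1/2}u,\quad b=\sqrt g\,B,\quad b^2=1+mq,\quad
p=\frac2m\frac{db}{dz}=\frac{\sqrt2\,g}{\varepsilon\delta^2}\frac{dB}{dx},
\]
\[
v=g(1-B^2)/\delta^2=1-\lambda q/g,\qquad \Lambda=(1+|q|)^{1/4}.
\]
Primes on these variables denote $d/dz$. System \eqref{sys} and the relation
$H=0$ become
\begin{gather}
u^{(4)}+qu+u^3=0,\qquad q'=bp,\qquad p'=b(\lambda^2u^2-\lambda v/g),\label{sc}\\
p^2=v^2+4\lambda^2E,\qquad
E=u'u'''-\tfrac12u''^2+\tfrac12qu^2+\tfrac14u^4.\label{fi}
\end{gather}

\subsection{A priori bounds}

We often use that, up to boundary terms,
\begin{equation}\label{ibp}
\int\phi ww^{(4)}=\int\phi w''^2+\phi''(ww''-w'^2)
=\int\phi w''^2+2\phi''ww''-\tfrac12\phi^{(4)}w^2 .
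\end{equation}

\begin{lemma}\label{elem}
(i) If $\beta$ is bounded and Lipschitz on $\R$, $k>0$, and
$\beta''\le k^2\beta$ in distributions, then $|\beta'|\le k\beta$.

(ii) If $w^{(4)}+Qw=0$ and $Q\ge1$ on $[z_1,z_2]\supset[z_0-1,z_0+1]$, then
\[
\|w\|^2_{H^2(z_0-1,z_0+1)}\le
C\sum_{i=1,2}\sum_{j\le3}e^{-c|z_0-z_i|}w^{(j)}(z_i)^2 .
\]
\end{lemma}

\begin{proof}
(i) The function $(\beta'\pm k\beta)e^{\mp kx}$ is nonincreasing and tends to
$0$ at $\pm\infty$. (ii) Use \eqref{ibp} with $\phi=1/\cosh(c(z-z_0))$. For
small $c$, the boundary terms dominate $\frac12\int\phi(w''^2+w^2)$.
\end{proof}

\begin{lemma}\label{apriori}
Every wall satisfies
\[
v>0,\quad |p|\le2v,\quad |q'|\le2(1+\lambda|q|),\quad
|u^{(j)}|\le C\Lambda^{2+j}\quad(0\le j\le3).
\]
There is $c_0>0$ such that $|q'|=1+O(\lambda\Lambda^4)\in[\frac12,2]$ wherever
$\lambda|q|\le c_0$.
\end{lemma}

\begin{proof}
The maximum principle for the second equation gives $|B|\le1$. Then
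$\beta=1-|B|$ satisfies $\beta''\le2\varepsilon^2\beta$. By Lemma
\ref{elem}(i), for all values of the parameters,
\begin{equation}\label{grad}
|B|<1,\qquad |dB/dx|\le\sqrt2\,\varepsilon(1-B^2).
\end{equation}
This gives the first three inequalities.

Fix $z_0$, let $\ell=1/\Lambda(z_0)$ and $U(y)=\ell^2u(z_0+\ell y)$. Then
$U^{(4)}+\tilde qU+U^3=0$, and $|\tilde q|\le C$ on $[-1,1]$ by the bound on
$q'$. Formula \eqref{ibp} with $\phi=\chi^8$, where $\chi$ is a cut-off, gives
\[
\int\chi^8(U''^2+U^4)\le C\int\chi^4U^2\le C\Big(\int\chi^8U^4\Big)^{1/2}.
\]
So $U$ is bounded in $H^2(-\frac12,\frac12)$, and then in $C^3$ by its
equation. This is the bound on $u^{(j)}$. It implies $|E|\le C\Lambda^8$, and
the last assertion follows from \eqref{fi}.
\end{proof}

\section{Walls on the stable manifold of $M_+$}\label{s3}

\begin{lemma}\label{right}
On every wall $q$ has exactly one zero, which we place at $z=0$. For $z\ge0$ we
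have $p=v(1+O(\lambda^2))$, $v\ge e^{-2\lambda z}$ and
$|u^{(j)}|\le Ce^{-cz}$, $0\le j\le4$.
\end{lemma}

\begin{proof}
The zeros of $q$ are simple by Lemma \ref{apriori}. Let $I$ be a component of
$\{q>0\}$, and let $d(z)$ be the distance to $\partial I$. As $|q'|\ge\frac12$
where $q\le1$, we have $q\ge1$ where $d\ge2$. On $I$ we have
$|b'|\le\lambda$, hence $q\le C(1+d)^2$. Lemma \ref{elem}(ii) on $\{d\ge2\}$,
Lemma \ref{apriori} and the equation for $u$ give
$|u^{(j)}|+|E|\le Ce^{-cd}$ on $I$.

Since $|b|\le\sqrt g$, we have $|v'|\le2\lambda v$, so
$v\ge e^{-2\lambda d}$. Now \eqref{fi} yields $p^2=v^2(1+O(\lambda^2))>0$.
Thus $q$ has no critical point in $I$, and $I$ is a neighborhood of $+\infty$.
\end{proof}

\section{Positive walls on the unstable manifold of $M_-$}\label{s4}

For $z\le0$ put $s=-q\in[0,1/m)$, and let $\lambda'=\lambda(1+1/g)$. The value
of $p$ on the singular orbit is the following function of $q$:
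\[
p_0=v\quad(z\ge0),\qquad
p_0=\sqrt{v^2-\lambda^2s^2}=b\sqrt{1+\lambda's}\quad(z\le0).
\]

\begin{lemma}\label{left}
Every positive wall satisfies, on $\R$, $p=p_0(1+O(\lambda^2))$,
$|p_0'|\le C\lambda p_0$, and
\begin{equation}\label{est}
|u-\sqrt{q_-}|\le C\Lambda^{-3}p_0,\qquad
|u^{(j)}|\le C\Lambda^{j-3}p_0\quad(1\le j\le4).
\end{equation}
For $z\le0$, one may replace $p_0$ by $bp_0$ in \eqref{est}.
\end{lemma}

For $z\ge0$ this follows from Lemma \ref{right} and its proof. For $z<0$ we
measure the defect $p-p_0$ by a variable $Z$, which obeys both a differential
and an algebraic relation. Together they force $Z$ to be small.

\subsection{Choice of coordinates}

We have $mu^2\le C$ on $\R$, so $b''\le C\lambda^2b$. As $b>0$, Lemma
\ref{elem}(i) gives $|b'|\le C\lambda b$. From \eqref{sc}, for $z<0$,
\begin{equation}\label{om}
p_0'=\omega p,\quad p'=\omega p_0+\lambda^2b(u^2-s),\quad
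\omega=\frac{\lambda^2s-\lambda v/g}{\sqrt{1+\lambda's}}
=\frac{\lambda'ms-\lambda/g}{\sqrt{1+\lambda's}} .
\end{equation}
Here $|\omega|\le\lambda$, and $\omega$ has a positive limit at $-\infty$.

By Lemmas \ref{apriori} and \ref{right}, $\{s\ge R\}$ is a half-line when
$1\le R\le c_0/\lambda$. On $\{s\ge1\}$ a dot denotes $d/d\tau$, where
$d\tau=s^{1/4}dz$. Set
\[
U_j=s^{-(2+j)/4}u^{(j)},\quad \kappa=bps^{-5/4},\quad \kappa_0=bp_0s^{-5/4},
\quad \gamma=\lambda^2b^2s^{-1/2}\le\lambda^2 .
\]
The vector $U=(U_0,\dots,U_3)$ stays in a fixed ball, and
\[
\dot s=-\kappa s,\qquad \dot U_j=U_{j+1}+\tfrac{2+j}4\kappa U_j,\qquad
U_4=-U_0V,\quad V:=U_0^2-1 .
\]
Let $n$ be the distance from $U$ to $\{\pm e\}$, where $e=(1,0,0,0)$, and put
\[
Z=\frac{\kappa-\kappa_0}\gamma=\frac{p-p_0}{\lambda^2bs^{3/4}},\qquad
\Omega=bs^{3/4}\exp\int_0^z\omega,\qquad a=\dot\Omega/\Omega .
\]
Then \eqref{om} and \eqref{fi} give
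\begin{equation}\label{Z}
\dot Z+aZ=V,\qquad (\kappa+\kappa_0)Z=4U_1U_3-2U_2^2+V^2=O(n^2).
\end{equation}
Multiplying the second relation by $\gamma$, and using the bounds on $q'$,
$b'$ and $\omega$, we also get
\begin{equation}\label{slow}
|\kappa|\le\kappa_0+C\lambda n,\qquad
|a|+|\dot\kappa_0/\kappa_0|\le C(\lambda+1/s).
\end{equation}

\subsection{A Lyapunov function}

For $G_0=U_1U_2-U_0U_3$ and $G_1=VU_0U_1+U_2U_3$ one computes
\[
\dot G_0=V+V^2+U_2^2+O(|\kappa|),\qquad
\dot G_1=(2+3V)U_1^2+U_3^2+O(|\kappa|),
\]
and $(2+3V)U_1^2\ge U_1^2-CV^2$. Near $\pm e$, split $U\mp e=U^u+U^s$ along the
unstable and stable planes of the equation with $\kappa=0$, and use norms in
which the linear flow is conformal. Let $G_2$ be $|U^u|-|U^s|$ times a cut-off
equal to $1$ near $\pm e$. Then $\dot G_2\ge cn-Cn^2-C|\kappa|$ almost
everywhere. Therefore $G=G_0+c'G_1+c''G_2$, with absolute constants
$0<c''\ll c'\ll1$, satisfies
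\[
|G|\le Cn,\qquad \dot G\ge V+cn-C|\kappa|\quad\text{a.e.}
\]
Put $X=Z-G$. By \eqref{Z} and \eqref{slow}, there are absolute constants
$R,c_1,C_1$ such that
\begin{equation}\label{X}
\dot X+aX\le-c_1n+C_1\kappa_0\qquad\text{a.e. on }\{s\ge R\}.
\end{equation}

\subsection{Proof of Lemma \ref{left}}

Let $y=X/\kappa_0$. We claim that, for a large absolute constant $L$,
\begin{equation}\label{X2}
\dot X+aX\le-\kappa_0\quad\text{a.e. where $|y|\ge L$ and
($y\ge-2L$ or $\kappa\ge0$).}
\end{equation}
At a point where this inequality fails, \eqref{X} gives $n\le C\kappa_0$, hence
$|Z-X|\le C\kappa_0$. If $y\ge-2L$, then $\kappa=\kappa_0+\gamma Z\ge0$ for
small $\lambda$. So $\kappa\ge0$ in both cases, and \eqref{Z} gives
$\kappa_0|Z|\le C\kappa_0^2$. Thus $|y|\le C$, with $C$ independent of $L$,
which proves the claim.

Increase $R$ and decrease $\lambda$ so that, by \eqref{slow} and \eqref{X2},
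$\dot y\le-\frac12$ where $L\le|y|\le2L$. Then $y$ cannot cross $[L,2L]$ or
$[-2L,-L]$ upwards.

Suppose that $y>2L$ at some point. Then $y\ge L$ at all earlier times, so
$\Omega X$ is positive and decreasing there. But at $-\infty$ we have
$\Omega\to0$, while $X$ stays bounded because $p/b$ does. This is a
contradiction.

Suppose that $y<-2L$ at a point where $s\ge R'$, with $R<R'\le c_0/\lambda$.
Then $y\le-L$ on the stretch $R\le s\le R'$. There $\kappa>0$, and $\Omega$,
$\kappa_0$, $|d\tau/ds|$ are comparable to $s^{3/4}$, $s^{-5/4}$, $s^{1/4}$.
Integration of \eqref{X2} gives
\[
(\Omega X)|_{s=R}\le-c\int_R^{R'}s^{-1/4}ds .
\]
By \eqref{Z} the left side is $O(R^2)$. This is impossible if $R'$ is a large
absolute constant.

Hence $|X|\le2L\kappa_0$ on $\{s\ge R'\}$. Integrating \eqref{X}, we get
$\int_{\tau-1}^\tau n\le C\kappa_0(\tau)$. Since
$|\dot n|\le C(n+\kappa_0)$, it follows that $n\le C\kappa_0$, and then
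$|Z|\le C\kappa_0$. The latter bound says $p/p_0=1+O(\lambda^2)$. As
$\kappa_0\le Cs^{-3/4}$ and $U\to e$ at $-\infty$, after enlarging $R'$ we have
$|U-e|\le C\kappa_0$ on $\{s\ge R'\}$. This is \eqref{est} with $bp_0$. On
$0\le s\le R'$ the same conclusions follow from Lemma \ref{apriori} and
\eqref{fi}. The bound on $p_0'$ comes from \eqref{om}. \qed

\section{Intersection of the two manifolds}\label{s5}

\subsection{The limit equation}

The next lemma is proved in the Appendix.

\begin{lemma}\label{pain}
Equation \eqref{inner} has at most one solution which decays exponentially,
with its derivatives, at $+\infty$, and satisfies at $-\infty$
\[
u-\sqrt{-z}=O(|z|^{-3/4}),\qquad u^{(j)}=O(|z|^{(j-3)/4})\quad(1\le j\le3).
\]
For this solution $u_*$, the equation $w^{(4)}+(z+3u_*^2)w=0$ has no nonzero
solution with $w,\dots,w'''$ of polynomial growth.
\end{lemma}

Along any sequence of positive walls with $\lambda\to0$, we have $q\to z$ and
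$p_0\to1$ locally uniformly. By Lemmas \ref{right} and \ref{left}, every limit
point of $u$ satisfies the hypotheses of Lemma \ref{pain}. So $u_*$ exists and
$u\to u_*$ in $C^3_{loc}$. The estimates of Corollary \ref{cor} follow from the
same two lemmas, since $p_0\le Cb\Lambda^2$ and $m\Lambda^4\le2$ for $z\le0$.

\subsection{A linear estimate}

Take two positive walls, possibly equal, and mark the second with a tilde. On
both, $q$ is increasing. Define $\tilde z(z)$ by $\tilde q(\tilde z)=q(z)$, and
put
\[
\tilde u_j(z)=\tilde u^{(j)}(\tilde z(z)),\quad
Q=q+u^2+u\tilde u_0+\tilde u_0^2,\quad
\|w\|=\sum_{j=0}^3\Lambda^{2-j}|w_j| .
\]

\begin{lemma}\label{lin}
Fix $C_2>0$ and let $\lambda$ be small enough. Suppose that
$N=\sup_\R\|w\|/p_0$ is finite and that, with $w_4=-Qw_0$,
\begin{equation}\label{w}
w_j'=w_{j+1}+\theta\,\tilde u_{j+1}\quad(0\le j\le3),\qquad
|\theta|\le C_2\lambda^2\|w\|/p_0 .
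\end{equation}
Then $w=0$.
\end{lemma}

\begin{proof}
Otherwise take a sequence of counterexamples with $\lambda\to0$, and points
$z_0$ where $\|w\|\ge Np_0/2$. With $\Lambda_0=\Lambda(z_0)$, set
\[
W_j(y)=\frac{\Lambda_0^{2-j}\,w_j(z_0+y/\Lambda_0)}{Np_0(z_0)} .
\]
On bounded sets of $y$ we have $p_0/p_0(z_0)\to1$, the $W_j$ are bounded, and
$W_j'=W_{j+1}+O(\lambda^2)$ by \eqref{est}. A subsequence converges to a
nonzero limit.

If $q(z_0)\to\pm\infty$, then $\Lambda/\Lambda_0\to1$, and $Q/\Lambda_0^4$
tends to $k=1$ or $k=2$ by \eqref{est}. The limit is a bounded solution of
$W^{(4)}+kW=0$ on $\R$, hence zero.

If $q(z_0)$ stays bounded, so does $z_0$, and $Q\to z+3u_*^2$. In the variable
$z$, the limit is a solution of polynomial growth of the linear equation in
Lemma \ref{pain}, hence zero again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A positive wall exists by \cite{BHI}, and $B'>0$ by Lemma \ref{left}. The decay
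rates follow from the eigenvalues, since $A$ and $B$ each solve a linear
equation with exponentially converging coefficient. For the same reason $B$ is
comparable to $e^{\eta x}$ at $-\infty$.

\emph{Uniqueness.} For two positive walls, $w_j=\tilde u_j-u^{(j)}$ solves the
equations in \eqref{w} with $\theta=d\tilde z/dz-1=p/\tilde p-1$, and
$N<\infty$ by \eqref{est}. Estimate \eqref{est} also shows that
$(2q+u^2+\tilde u_0^2)(u+\tilde u_0)=O(\Lambda p_0)$, and therefore that
$|\tilde E-E|\le Cp_0\|w\|$. Since $\tilde p^2-p^2=4\lambda^2(\tilde E-E)$, the
bound on $\theta$ holds. By Lemma \ref{lin}, $w=0$ and $\theta=0$, so the walls
coincide.

\emph{Transversality.} Both manifolds have dimension $3$ in a level set of
dimension $5$. So we must show that a bounded solution $(\hat u,\hat b)$ of the
variational equation is a multiple of $(u',b')$. Put $\sigma=\hat b/b'$ and
$w_j=\hat u^{(j)}-\sigma u^{(j+1)}$. Then $w$ solves the equations in \eqref{w}
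with $\tilde u=u$ and $\theta=-\sigma'$. The linearized first integral vanishes,
because $dH=0$ at $M_\pm$. It reads
\[
p^2\sigma'=2\lambda^2\big(u'w_3+u'''w_1-u''w_2-u^{(4)}w_0\big),
\]
which gives the bound on $\theta$. Bounded solutions of the variational
equation are $O(e^{\eta x})$ at $-\infty$ and $O(e^{-\sqrt2\varepsilon x})$ at
$+\infty$. Both quantities are $O(p_0)$ for fixed parameters; at $+\infty$ this
follows from $dB/dx\le\sqrt2\varepsilon(1-B)$. Hence $N<\infty$, so $w=0$ and
$\sigma$ is constant.

\emph{Analyticity.} By the analytic implicit function theorem, a transverse
wall continues analytically in $(\varepsilon,g)$. The continuation is positive,
so it is the unique positive wall. \qed

\section{Sharpness of the hypotheses}\label{s6}

\subsection{Proof of Theorem \ref{sign}(i)}

Suppose that, along a sequence with $g\ge g_0$ and $\lambda\to0$, there are
walls on which $b$ vanishes at some $z_1$. By Lemma \ref{right}, $z_1<0$. Let
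$z_0$ maximize $|b|$ on $(-\infty,z_1]$, and put $b_0=b(z_0)$, $s_0=-q(z_0)$.
As $p(z_0)=0$, we have $s_0\ge c_0/\lambda$. By \eqref{fi} and the identity
$v-\lambda s=b^2$, the number $\vartheta=v(z_0)/(\lambda s_0)$ satisfies
\[
1\le\vartheta^2=-4E(z_0)/s_0^2\le C .
\]
Since $|b''|\le C\lambda^2|b|$, we have $b/b_0\to1$ on $|z-z_0|\le1$. In
particular $z_1>z_0+1$.

Let $\tau=s_0^{1/4}(z-z_0)$. Along a subsequence $\vartheta$ converges, and
$u/\sqrt{s_0}$ converges to a solution $U$ of $U^{(4)}=U-U^3$, bounded with its
derivatives. The function $Y=2(b/b_0-1)/(m\lambda^2\sqrt{s_0})$ satisfies
\[
Y\le0=Y(0),\qquad
Y_{\tau\tau}=\frac b{b_0}\Big(\frac{u^2}{s_0}-\frac v{\lambda s_0g}\Big).
\]
Hence $\int(L-|\tau|)_+(U^2-\vartheta/g_0)\,d\tau\le0$ for every $L$.

Let $\langle\cdot\rangle$ be the limit of the means with weight
$(L-|\tau|)_+/L^2$, along a suitable sequence $L\to\infty$, and let
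$M=\langle U^2\rangle$. We have shown that $M\le\vartheta/g_0$. Integration by
parts gives
$\langle U''^2\rangle=-\langle U'U'''\rangle=M-\langle U^4\rangle$. Averaging
the first integral of $U$, we obtain
\[
1\le\vartheta^2=8M-7\langle U^4\rangle\le8M-7M^2 .
\]
So $M\ge1/7$, and then $\vartheta^2\le49M^2$. This contradicts
$M\le\vartheta/g_0$. All walls are therefore positive, and Theorem \ref{main}
applies. \qed

\subsection{Proof of Theorem \ref{range}(i) and (iii)}

From now on primes denote $d/dx$. On any wall,
$A=a_0e^{-\mu x}(\cos(\mu x+x_0)+o(1))$ at $+\infty$, with $a_0\ne0$. The
function $\beta=1-B$ solves
$\beta''=\varepsilon^2B(1+B)\beta-\varepsilon^2gBA^2$. If
$t=\delta/\varepsilon^2<1$, the forcing decays more slowly than
$e^{-\sqrt2\varepsilon x}$, and variation of constants gives
\[
B'=\frac{g\mu a_0^2}2e^{-2\mu x}\Big(\frac1{1-t}
+\mathrm{Re}\frac{(1-i)e^{2i(\mu x+x_0)}}{1+2it}+o(1)\Big).
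\]
This changes sign when $2(1-t)^2>1+4t^2$, that is, when $t<1/(2+\sqrt6)$. This
proves (i).

If $\lambda$ is large and (i) does not apply, then $\varepsilon^2\le5\delta$.
By \eqref{eig}, $g$ and then $\eta$ are large. So
$4/\delta\le\varepsilon\le\sqrt{5\delta}\le c_*\delta$, which is (iii). \qed

\subsection{Gluing of connections}

Multi-bump orbits near a saddle-focus go back to Devaney \cite{Dv}, and were
obtained without transversality in \cite{BS,KV}. We combine the jumps of Lin
\cite{Li} with the Brouwer degree. The construction applies in $\R^6$ and also
in the invariant subspace $\Pi=\{B=B'=0\}$, where $A^{(4)}=A-A^3$. Constants
may now depend on the parameters.

Near an equilibrium $M\in\{\pm M_-,M_+\}$, let $\xi,\zeta$ be the linear stable
and unstable coordinates. We recall the solution of Shilnikov's problem
\cite{De}. For small data $\xi(0),\zeta(T)$ and any $T>0$, there is a unique
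solution on $[0,T]$ staying near $M$, and it is continuous in the data and in
$T$. Its distance to $M$ is $O(e^{-\alpha_0x}+e^{-\alpha_0(T-x)})$, where
$\alpha_0$ is the distance from the spectrum to $i\R$. As $T\to\infty$, its end
points converge, uniformly in the data, to the points of the local stable and
unstable manifolds having the prescribed coordinates.

Call a connection between two such equilibria \emph{essential} if, in a
cross-section of $\{H=0\}$, it is an isolated intersection of the two invariant
manifolds, with nonzero index.

Let $\Gamma_1,\dots,\Gamma_N$ be essential connections, each starting where the
previous one ends. On $\Gamma_k$ fix an entry point and an exit point, close to
its two equilibria. Let $y_k$ vary in a small ball, centered at the entry
point, of a hyperplane transverse to the flow. Let $\bar y_k$ be its image
after the time separating entry and exit. Choose a vector $e_k$ of the unstable
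eigenspace with $dH(e_k)\ne0$ at the exit point, and take $e_k\in\Pi$ if
$\Gamma_k\subset\Pi$.

For $0<k<N$, let $V_k$ solve Shilnikov's problem on $[0,T_k]$ with data
$\xi(\bar y_k),\zeta(y_{k+1})$. Let $V_0$ and $V_N$ be the half orbits of the
local unstable and stable manifolds with data $\zeta(y_1)$ and $\xi(\bar y_N)$.
A \emph{pseudo-orbit} is a solution of
\begin{equation}\label{po}
V_{k-1}\text{ ends at }y_k,\qquad V_k(0)-\bar y_k\in\R e_k\qquad(1\le k\le N).
\end{equation}
There are as many equations as unknowns. When all $T_k=\infty$ they decouple,
and the $k$-th block says that $y_k$ lies on both invariant manifolds. Its
degree is, up to sign, the index of $\Gamma_k$. So for large $T_k$ system
\eqref{po} has nonzero degree, and the $y_k$ tend to the entry points as
$\min T_k\to\infty$. This is uniform in $N$ if the $\Gamma_k$ come from a
finite list.

\begin{lemma}\label{glue}
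Let the large times $T_k$, and possibly $\varepsilon$ in a small interval,
depend continuously on $t\in[-1,1]^{N-1}$. Suppose that, on every pseudo-orbit
with $t_k=\pm1$, $H(V_k)$ has the sign of $t_k$. Then some pseudo-orbit is a
true orbit.
\end{lemma}

\begin{proof}
Add the equations $H(V_k)=0$ to \eqref{po}. The linear homotopy from $H(V_k)$
to $t_k$ creates no zero on the boundary, so the enlarged system has nonzero
degree. At a zero, $H$ vanishes at $V_k(0)$ and at $\bar y_k$. These points
coincide because $dH(e_k)\neq0$.
\end{proof}

Consider a passage near $\pm M_-$, either within $\Pi$ or with $\eta>\alpha$.
Let $\nu=\alpha(1+i)$. Write the leading part of $A\mp1$ as
$\mathrm{Re}(d e^{-\nu x})$ after the exit point of $\Gamma_k$, and as
$\mathrm{Re}(d'e^{\nu x})$ before the entry point of $\Gamma_{k+1}$. By
variation of constants, at $x=T_k/2$ the solution $V_k$ is the superposition of
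these two tails, up to $o(e^{-\alpha T_k/2})$. Evaluating the quadratic part of
$H$ there gives
\begin{equation}\label{osc}
H(V_k)=4\,\mathrm{Re}(dd'e^{-\nu T_k})+o(e^{-\alpha T_k}).
\end{equation}
If $dd'\ne0$, the sign condition of Lemma \ref{glue} holds with $T_k$ ranging
over arbitrarily distant intervals of length $\pi/\alpha$. For connections in
$\Pi$ these coefficients are never zero.

\begin{lemma}\label{ess}
(i) If there are only finitely many positive walls, then the minimizer $\Gamma$
of \cite{BHI} is essential.

(ii) In $\Pi$ there is an essential odd connection $K$ from $-1$ to $1$, with
$K>0$ on $(0,\infty)$ and $K'(0)>0$.

(iii) Let $A$ be an essential connection in $\Pi$, and let $\varphi$ solve
\begin{equation}\label{phi}
\varphi''=\varepsilon^2(gA^2-1)\varphi,\qquad
\varphi\sim e^{\eta x}\text{ at }-\infty .
\end{equation}
If $\varphi$ is unbounded, then $(A,0)$ is essential in $\R^6$.
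\end{lemma}

\begin{proof}
(i) $\Gamma$ is isolated since positivity is open. Place $x=0$ at a point where
$B'>0$. Consider a solution of the variational equation which decays at one
end, and whose components $(A,A',B)$ vanish at $0$. Extended by zero, it
annihilates the nonnegative second variation of $J$. So it solves the
variational equation on $\R$, and is zero.

Hence, in the section $B=B(0)$, both manifolds are graphs over $(A,A')$. By the
first variation formula, they are given by $(-A''',A'')=\nabla S^u$ and
$(-A''',A'')=-\nabla S^s$, where $S^u,S^s$ are the actions of the half orbits.
At $\Gamma$, the function $S^u+S^s$ has a minimum which is an isolated critical
point. Its gradient has index $1$ there \cite{Am}.

(ii) Minimize $\int_0^\infty\frac12K''^2+\frac14(K^2-1)^2$ subject to $K(0)=0$.
Minimizers exist by the direct method, form a compact set in $C^1_{loc}$, and
tend to $\pm1$. They have no positive zero, since the tail after such a zero
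would have smaller action. They satisfy $K''(0)=0$, so $H=0$ gives
$K'(0)K'''(0)=-\frac14$. Take one with the largest $K'(0)$ and extend it as an
odd function. It minimizes the action among paths from $-1$ to $1$.

As in (i), in the section $A=0$ we get an analytic function $S^u+S^s$ of the
slope, minimal at $K'(0)$. It is not constant, by the choice of $K$. So its
derivative has an isolated zero and changes sign there.

(iii) By the symmetry $B\mapsto-B$, the equations for the intersection split
into an even part and an odd part. The odd part has an invertible linearization
in $(B,B')$ when $\varphi$ is unbounded. The index is then that in $\Pi$, up to
sign.
\end{proof}

\subsection{Proof of Theorem \ref{range}(ii)}

We take $c_*\le1$, so that $\delta\ge2$ and $\eta\ge4$. By Lemma \ref{ess}(i)
we may assume that $\Gamma$ is essential.

Since $K^2\ge c\min(x^2,1)$ and $\varepsilon\sqrt g\ge1$, scaling gives
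$-\partial^2+\varepsilon^2gK^2\ge c\,\varepsilon\sqrt g$, with $c$ absolute.
This exceeds $\varepsilon^2$ if $c_*$ is small. Then the solution of
\eqref{phi} with $A=K$ is positive and grows at $+\infty$, so $(K,0)$ is
essential.

Next we show that $d'\ne0$ for $\Gamma$. Otherwise $\Gamma$ approaches $M_-$ as
$O(e^{\eta x})$. Consider the maximal half-line $(-\infty,x_1)$ on which
$|A-1|<1/5$. There $b=\sqrt gB$ satisfies $b''\ge\eta^2b/4$, so
$b'\ge\eta b/2$. By \eqref{grad}, $b'\le2\eta$. Hence
$b(t)^2\le16e^{\eta(t-x_1)}$ for $t\le x_1$. Let
$S=\sup_{t\le x_1}e^{\eta(x_1-t)}|A(t)-1|$, which is finite. Integrating
$|A^{(4)}|\le3|A-1|+2b^2$ four times from $-\infty$ gives
$S\le\eta^{-4}(3S+32)$. So $S<1/5$, contradicting $|A(x_1)-1|=1/5$.

By \eqref{osc} and Lemma \ref{glue}, applied to $(K,0)$ and $\Gamma$, there are
orbits from $-M_-$ to $M_+$ with $T_1$ arbitrarily large. Choose the exit point
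of $K$ so that $\varphi'>0$ there. Up to that point $B'/B$ is close to
$\varphi'/\varphi$, and along $V_1$ we have $B''/B>0$. So $B$ has no zero
before the entry point of $\Gamma$. Afterwards the orbit is uniformly close to
$\Gamma$. Hence $B>0$ on $\R$, and changing $A$ into $-A$ gives infinitely many
positive walls. \qed

\subsection{Proof of Theorem \ref{sign}(ii)}

\emph{Step 1: trains of kinks.} Work in $\Pi$ with the chain $-K,K,\dots,-K,K$
of any even length $N$. Let each $T_k$ range over a fixed distant interval
given by \eqref{osc}. The system in Lemma \ref{glue} has nonzero degree.

Replace the right side of the last scalar equation of \eqref{po} by a small
parameter $h$. By continuation of the degree, there is a connected set of
solutions on which $h$ takes both signs. Up to $\bar y_N$ these solutions are
true orbits of the unstable manifold, so they lie on an analytic curve, locally
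parametrized by $y_1$. On this curve $h$ has a zero of odd order. It gives an
orbit $K_N$, homoclinic to $M_-$ and essential in $\Pi$.

Multiplying the equation of $K$ by $K$ gives
$\int(1-K^2)=\int K''^2+(1-K^2)^2>0$. Hence there is $g_1>1$, independent of
$N$, such that the mean of $K_N^2$ between the middles of two consecutive
passages is at most $1/g_1$. These cells have bounded length.

\emph{Step 2: choice of $\varepsilon$.} Fix $g\in(1,g_1)$ and a small
$\varepsilon_0$. For $\varepsilon\le\varepsilon_0$, the solution of \eqref{phi}
with $A=K_N$ satisfies
\[
\varphi=c_+e^{\eta x}+c_-e^{-\eta x}+o(e^{-\eta x})\quad\text{at }+\infty,
\]
where $c_\pm$ are analytic in $\varepsilon$ and do not vanish together. Let
$\varphi_+$ be the solution equal to $e^{\eta x}+o(e^{-\eta x})$ at $+\infty$.
Its Wronskian with $\varphi$ is $2\eta c_-$. At a point $x_1$ far to the right
of the train, $\varphi_+(x_1)>0$ for all $\varepsilon\le\varepsilon_0$.

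For large $N$, the form $\int\chi'^2+\varepsilon_0^2(gK_N^2-1)\chi^2$ is
negative on three slowly varying bumps with disjoint supports inside the train.
So $\varphi$ has at least three zeros before $x_1$ when
$\varepsilon=\varepsilon_0$. Fix such an $N$. As $\varepsilon\to0$,
$e^{-\eta x}\varphi\to1$ uniformly on $(-\infty,x_1]$.

Thus the Pr\"ufer angle of $\varphi$ at $x_1$ moves from $(0,\pi)$ to beyond
$3\pi$, while that of $\varphi_+$ stays in $(0,\pi)$. So $c_-$ changes sign at
some $\varepsilon_1<\varepsilon_0$. Choose a small interval
$[\varepsilon_-,\varepsilon_+]$ around $\varepsilon_1$ on which $c_+\ne0$. Then
$(K_N,0)$ is essential, and $c_+c_-$ has opposite signs at $\varepsilon_\pm$.

\emph{Step 3: gluing.} Consider the chain formed by $(K_N,0)$ and the wall of
Theorem \ref{main}. Take pseudo-orbits with $\varepsilon=\varepsilon_\pm$ and
$T=T_1\to\infty$, the passage occupying $[0,T]$. Since $e_1\in\Pi$, $B$ is
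$C^1$ on $(-\infty,T]$, where it solves
\begin{equation}\label{Beq}
B''-\eta^2B=\varepsilon^2\big(g(A^2-1)+B^2\big)B .
\end{equation}
Write $B\sim\beta e^{\eta x}$ at $-\infty$. Then $\beta\ne0$, $\beta\to0$, and
$B/\beta\to\varphi$ locally. The coefficient on the right of \eqref{Beq} is
bounded in $L^1$, so $|B|+|B'|\le C|\beta|e^{\eta x}$. In particular
$|\beta|\ge ce^{-\eta T}$.

On $[0,T]$, the equation $(A-1)^{(4)}+A(A+1)(A-1)=-gAB^2$ has an exponential
dichotomy with rate larger than $4\eta$. Hence
$\mathbf a=(A-1,A',A'',A''')$ satisfies
\[
|\mathbf a|+B^2\le C(e^{-4\eta x}+\beta^2e^{2\eta x}).
\]
Define $x_*\in(0,T)$ by $e^{\eta x_*}=|\beta|^{-1/3}$. Integrate \eqref{Beq}
against $e^{\mp\eta x}/\beta$ up to $x_*$. Since $\beta^2e^{4\eta x_*}\to0$,
dominated convergence shows that $e^{\mp\eta x}(\eta B\pm B')/\beta$, taken at
$x_*$, tends to $2\eta c_\pm$. Evaluating $H$ at $x_*$, we find
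\[
H(V_1)=\frac{\eta^2B^2-B'^2}{2\varepsilon^2}+O(|\beta|^{8/3})
=\beta^2\big(2\delta^2c_+c_-+o(1)\big).
\]
Lemma \ref{glue}, with $T$ fixed and large and with $\varepsilon$ as parameter,
gives a wall for some $\varepsilon\in(\varepsilon_-,\varepsilon_+)$. On it, $A$
vanishes at points where $B$ is arbitrarily small. By Corollary \ref{cor} it is
not the positive wall, so $B$ changes sign. \qed

\appendix
\section{Appendix: proof of Lemma \ref{pain}}

Let $u$ be a solution as in the lemma. With $q=z$, the function $E$ of
\eqref{fi} satisfies $E'=u^2/2$, $E(+\infty)=0$, and
$E+z^2/4=O(|z|^{-1/2})$ at $-\infty$. From now on the variable is $s=-z\in\R$.
We have obtained
\begin{equation}\label{mass}
u^{(4)}=u(s-u^2),\qquad \lim_{S\to\infty}\int_{-\infty}^S(u^2-s_+)\,ds=0 .
\end{equation}

\subsection{An integral estimate}

Define
\[
\varrho=\frac9{6-s}\ \ (s\le3),\quad \varrho=s\ \ (s\ge3),\qquad
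\phi=\frac1\varrho,\quad r=\frac{\varrho+s}2,\quad D=u^2-r_+ .
\]
Then $\varrho\in C^{1,1}$, $0\le\varrho'\le1$, $0\le\varrho''\le\frac23$ and
$\phi''=2s^{-3}\mathbf 1_{s>3}$. Also $r>0$ exactly when $s>3-3\sqrt2$.

Multiply the equation by $\phi u$, use \eqref{ibp}, and subtract the integral
in \eqref{mass}. The boundary terms vanish by the assumed asymptotics, and
\[
\int\phi u''^2+\phi''(uu''-u'^2)+\phi u^2(u^2-2r)+s_+=0 .
\]
Here $u^2(u^2-2r)\ge D^2-r_+^2$, and
\[
\int(\phi r_+^2-s_+)=\tfrac94\big(\tfrac73\sqrt2+\ln(1+\sqrt2)-4\big)<0.408 .
\]
Let $\psi\in C^{1,1}$ equal $0$ for $s\le0$, $\frac2{27}(6t^2-5t^3)$ with
$t=s/3$ for $0\le s\le3$, and $2s^{-3}$ for $s\ge3$. Then
$\int\phi''u'^2\le\int\psi u'^2=\int\frac12\psi''u^2-\psi uu''$. With
$k=\varrho(\psi+\phi'')/2$ and $Y^2=\int\phi D^2$, we get
\[
\int\phi(u''+ku)^2+Y^2\le0.408+\int(\phi k^2+\tfrac12\psi'')(r+D).
\]
On $[0,3]$ we have $\varrho,r\le3$, $\psi<0.095$ and $k<\frac17$. Moreover
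$\int_0^3\psi^2=\frac4{315}$, $\int_0^3\psi''^2=\frac{112}{6561}$ and
$\int_0^3r''=\frac38$. Adding the contributions of $s\ge3$, where $k=2s^{-2}$,
\begin{align*}
\int\phi k^2r&\le\tfrac1{35}+\tfrac4{81}<0.078,&
\tfrac12\int\psi''r&=\tfrac12\int\psi r''<0.018,\\
\int\phi k^4&\le\tfrac1{49\cdot105}+\tfrac2{6561}<0.023^2,&
\tfrac14\int\varrho\psi''^2&\le\tfrac{84+18}{6561}<0.125^2 .
\end{align*}
By the Cauchy-Schwarz inequality, $\int\phi(u''+ku)^2+Y^2\le0.504+0.148\,Y$.
Hence $Y\le0.8$, $\int\phi(u''+ku)^2\le0.51$ and $\int\phi k^2u^2\le0.1$. We
retain
\begin{equation}\label{bud}
\int\phi D^2\le0.64,\qquad \int\phi u''^2\le1.1 .
\end{equation}

\subsection{Positivity for $s\ge3/2$}

Suppose that $u(s_0)=0$ with $s_0\ge3/2$. Then $\varrho_0=\varrho(s_0)\ge2$ and
$r(s_0)\ge\varrho_0-\frac14$. For $0<y<1$,
\[
u(s_0+2y)-2u(s_0+y)=\int_0^{2y}\min(t,2y-t)\,u''(s_0+t)\,dt .
\]
Using $(a+b)^2\le\frac43a^2+4b^2$, we deduce
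\[
u(s_0+y)^2\le\tfrac13u(s_0+2y)^2+\tfrac23y^3\int_{s_0}^{s_0+2}u''^2 .
\]
Integrate in $y$, and do the same to the left of $s_0$. With $y=s-s_0$ and
$\chi=\mathbf 1_{|y|<1}-\frac16\mathbf 1_{|y|<2}$, this gives
\[
\int\chi u^2\le\tfrac16\int_{|y|<2}u''^2\le\tfrac{1.1}6(\varrho_0+2).
\]
On $|y|<2$ we have $u^2=r+D$. The bounds on $\varrho''$ yield
\[
\int\chi r\ge\tfrac43r(s_0)-\tfrac4{27},\qquad
\int\chi^2\varrho\le\tfrac{13}9\varrho_0+\tfrac{16}{81}.
\]
By \eqref{bud} we conclude that
\[
\tfrac43\varrho_0-\tfrac{13}{27}\le
0.8\big(\tfrac{13}9\varrho_0+\tfrac{16}{81}\big)^{1/2}+\tfrac{1.1}6(\varrho_0+2).
\]
At $\varrho_0=2$ the left side exceeds $2.18$ and the right side is below
$2.14$. For $\varrho_0\ge2$ the right side has slope less than $1$. This
contradiction shows that $u>0$ for $s\ge3/2$.

\subsection{Conclusion}

Let $u_1,u_2$ be two solutions as in the lemma, possibly equal, and let
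$Q=u_1^2+u_1u_2+u_2^2-s$. Both assertions follow if every solution of
$w^{(4)}+Qw=0$ of polynomial growth is zero: take $w=u_1-u_2$ for the first,
and $u_1=u_2$ for the second. Since $Q\ge1$ for large $|s|$, such a $w$ decays
exponentially by Lemma \ref{elem}(ii). Hence $\int w''^2+Qw^2=0$.

By the previous step $Q\ge\frac12(Q_1+Q_2)$, where $Q_i=2u_i^2-s$ for
$s\ge3/2$ and $Q_i=u_i^2-s$ for $s<3/2$. For $s\ge3/2$ we have
$Q_i=\varrho+2D_i$ and $\varrho\ge2$, so
\[
\tfrac12-Q_i\le2|D_i|-\tfrac34\varrho\le\tfrac43\phi D_i^2 .
\]
For $s<3/2$ we have $Q_i\ge\frac12(\varrho-s)+D_i$, so
\[
\tfrac12-Q_i\le\tfrac43\phi D_i^2+\tfrac{1+s}2-\tfrac5{16}\varrho
\le\tfrac43\phi D_i^2+\big(\tfrac1{10}+\tfrac s2\big)_+ ,
\]
because $\varrho\ge\frac97$ for $s\ge-1$. By \eqref{bud},
\[
\int(\tfrac12-Q)_+\le\tfrac43\cdot0.64+\tfrac14\cdot1.7^2<1.58<2^{3/4}.
\]
Since $\frac1{2\pi}\int(\xi^4+\frac12)^{-1}d\xi=2^{-3/4}$, the Fourier transform
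gives $\int w''^2+\frac12w^2\ge2^{3/4}\|w\|_\infty^2$. Therefore
\[
0=\int w''^2+Qw^2\ge(2^{3/4}-1.58)\|w\|^2_\infty ,
\]
and $w=0$. \qed

\begin{thebibliography}{99}

\bibitem{Am} H. Amann. A note on degree theory for gradient mappings. Proc.
Amer. Math. Soc. 85 (1982), 591-595.

\bibitem{Bu} B. Buffoni. On minimizers of an integral functional arising in the
B\'enard-Rayleigh convection problem. Preprint, 2023, as cited in \cite{Io}.

\bibitem{BHI} B. Buffoni, M. Haragus, G. Iooss. Heteroclinic orbits for a system
of amplitude equations for orthogonal domain walls. J. Differential Equations
(2023). arXiv:2112.10546.

\bibitem{BS} B. Buffoni, E. S\'er\'e. A global condition for quasi-random
behavior in a class of conservative systems. Comm. Pure Appl. Math. 49 (1996),
285-305.

\bibitem{De} B. Deng. The \v Sil'nikov problem, exponential expansion, strong
$\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation. J.
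Differential Equations 79 (1989), 189-231.

\bibitem{Dv} R. L. Devaney. Homoclinic orbits in Hamiltonian systems. J.
Differential Equations 21 (1976), 431-438.

\bibitem{FSS} A. Farina, B. Sciunzi, N. Soave. Monotonicity and rigidity of
solutions to some elliptic systems with uniform limits. arXiv:1704.06430.

\bibitem{HM} S. P. Hastings, J. B. McLeod. A boundary value problem associated
with the second Painlev\'e transcendent and the Korteweg-de Vries equation.
Arch. Rational Mech. Anal. 73 (1980), 31-51.

\bibitem{Io} G. Iooss. Heteroclinic for a 6-dimensional reversible system
occurring in orthogonal domain walls in convection. arXiv:2410.11343.

\bibitem{Io2} G. Iooss. Existence of orthogonal domain walls in
B\'enard-Rayleigh convection. J. Math. Fluid Mech. 27 (2025).
arXiv:2410.08594.

\bibitem{KV} W. D. Kalies, R. C. A. M. VanderVorst. Multitransition homoclinic
and heteroclinic solutions of the extended Fisher-Kolmogorov equation. J.
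Differential Equations 131 (1996), 209-228.

\bibitem{Li} X.-B. Lin. Using Melnikov's method to solve Silnikov's problems.
Proc. Roy. Soc. Edinburgh 116A (1990), 295-325.

\bibitem{MP} P. Manneville, Y. Pomeau. A grain boundary in cellular structures
near the onset of convection. Phil. Mag. A 48 (1983), 607-621.

\bibitem{MK} J. Monreal, M. Kowalczyk. Variational approach for the singular
perturbation domain wall system. arXiv:2408.14413.

\end{thebibliography}
\end{document}
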